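\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Nonexistence and a sharp existence threshold for standing waves of the complex Ginzburg--Landau equation:\\ the non-variational case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study standing waves $\psi=e^{i\omega t}u(x)$, with unknown frequency $\omega$, of
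\[
\partial_t\psi=e^{i\theta}\Delta\psi+e^{i\gamma}|\psi|^\alpha\psi\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega,
\]
where $\theta,\gamma\in(-\pi/2,\pi/2)$ and $\alpha>0$. Cazenave, Dickstein and Weissler proved that on a bounded domain they exist for every pair of angles when $\alpha$ is small. We show that this does not extend to general powers. There is an absolute constant $c_0>0$ such that no open set, in any dimension, carries a standing wave if
$\cos\gamma\le c_0\min\{\alpha,1\}\cos\theta\sin^2(\gamma-\theta)$.
In balls, and for $|\gamma-\theta|$ bounded away from zero, this condition is optimal up to a constant factor. As $\ep=\pi-|\gamma-\theta|\to0$ we find the exact threshold $\cos\gamma/\cos\theta\sim\sigma^2\ep^2$, where $\sigma=\sigma(\alpha)$ is explicit and $\sigma^2=2/9$ for the cubic equation. The main tools are an exponentially weighted interface estimate and a continuation argument with a complex multiplier.

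\medskip
\noindent{\bf Key Words:} complex Ginzburg--Landau equation; standing waves; nonexistence; sharp threshold; continuation

\noindent{\bf Mathematics Subject Classification:} 35Q56, 35J61, 35B32
\end{abstract}

\section{Introduction and main results}

The complex Ginzburg--Landau equation describes the amplitude of a pattern near the onset of an oscillatory instability. It arises in fluid dynamics, chemical oscillations and nonlinear optics; see \cite{AK,Ku,SS}. After a normalization of the coefficients, the Dirichlet problem reads
\begin{equation}\label{cgl}
\left\{
\begin{aligned}
&\partial_t\psi=e^{i\theta}\Delta\psi+e^{i\gamma}|\psi|^\alpha\psi+k\psi &&\text{for } x\in\Omega,\ t>0,\\
&\psi=0&&\text{for }x\in\partial\Omega,\ t>0 .
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^N$ is open, $N\ge1$ and $k\in\R$. We always assume
\begin{equation}\label{ass}
\alpha>0,\qquad \theta,\gamma\in(-\pi/2,\pi/2).
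\end{equation}
The mass is not conserved, but obeys the balance law
\[
\frac12\frac{d}{dt}\int_\Omega|\psi|^2=-\cos\theta\int_\Omega|\nabla\psi|^2+\cos\gamma\int_\Omega|\psi|^{\alpha+2}+k\int_\Omega|\psi|^2 .
\]
Under \eqref{ass}, diffusion removes mass and the nonlinearity supplies it. The two effects cancel along a standing wave $\psi=e^{i\omega t}u(x)$, whose profile solves
\begin{equation}\label{sw}
i\omega u=e^{i\theta}\Delta u+e^{i\gamma}|u|^\alpha u+ku,\qquad u\in X(\Omega):=H_0^1(\Omega,\C)\cap L^{\alpha+2}(\Omega,\C).
\end{equation}

\begin{definition}
A \emph{standing wave} is a pair $(\omega,u)\in\R\times X(\Omega)$ with $u\not\equiv0$ which satisfies \eqref{sw} weakly, with test functions in $X(\Omega)$. The frequency $\omega$ is one of the unknowns.
\end{definition}

When $\theta=\gamma$ the problem is variational. For instance, if $k=0$, $\Omega$ is bounded and $(N-2)\alpha<4$, there are infinitely many standing waves \cite{AR}. When $\theta\neq\gamma$ this structure is lost, and the known results are perturbative or explicit.

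On {\bf bounded domains}, Cazenave, Dickstein and Weissler \cite{CDW} obtained standing waves with $k=0$ for \emph{all} angles in \eqref{ass}, provided that $\alpha$ is small enough. Cipolatti, Dickstein and Puel \cite{CDP} treated every subcritical $\alpha$ in a ball, for $\gamma$ close to $\theta$. Correia and Figueira constructed small standing waves when $k/\cos\theta$ is close to a simple \cite{CF1} or a double \cite{CF2} Dirichlet eigenvalue. In the {\bf whole space}, standing waves exist for subcritical $\alpha$, $k<0$ and $\gamma$ close to $\theta$ \cite{CDP}, and there are explicit ones on the line \cite{CF1}. The nonexistence result of \cite{CF1} restricts the sign of $\omega$, but it excludes no pair of angles.

These works leave a basic question unanswered: \emph{for a given subcritical power, such as $\alpha=2$ with $N\le3$, do standing waves exist for all angles in \eqref{ass}?} The existence problem is described as largely open in \cite{CF1,CF2}. To our knowledge, no pair of angles had been excluded on any bounded domain for any subcritical power.

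\medskip
We answer the question in the negative, for every power and every domain.

\begin{theorem}\label{thm1}
There is an absolute constant $c_0>0$ with the following property. Let $\Omega\subset\R^N$ be any open set, let $k\le0$, and assume \eqref{ass}. If
\begin{equation}\label{cond}
\frac{\cos\gamma}{\cos\theta}\le c_0\min\{\alpha,1\}\sin^2(\gamma-\theta),
\end{equation}
then \eqref{cgl} has no standing wave.
\end{theorem}

To describe the threshold more precisely, we put
\begin{equation}\label{sigma}
G(s):=\Big(2\int_s^1(y-y^{\alpha+1})\,dy\Big)^{1/2},\qquad \sigma:=\int_0^1G(s)\,ds,\qquad \ep:=\pi-|\gamma-\theta|.
\end{equation}
For $\alpha=2$ one has $G(s)=(1-s^2)/\sqrt2$ and $\sigma^2=2/9$.

\begin{theorem}\label{thm2}
For all $\alpha,\eta>0$ there is $\ep_0>0$, depending only on $\alpha$ and $\eta$, with the following property. Let $\Omega\subset\R^N$ be any open set, let $k\le0$, and assume \eqref{ass}. If
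\[
\ep<\ep_0\quad\text{and}\quad\frac{\cos\gamma}{\cos\theta}\le(\sigma^2-\eta)\ep^2,
\]
then \eqref{cgl} has no standing wave.
\end{theorem}

The constant $\sigma^2$ cannot be improved, in any dimension.

\begin{theorem}\label{thm3}
Let $k=0$ and assume \eqref{ass}.
\begin{itemize}
\item[(i)] For every bounded domain $\Omega$ there is $R_0=R_0(\Omega,\alpha)>0$ such that a standing wave exists whenever $\cos\gamma/\cos\theta\ge R_0$.
\item[(ii)] Let $\Omega$ be a ball. For every $\eta>0$ there is $\ep_0=\ep_0(N,\alpha,\eta)>0$ such that a standing wave exists whenever
\[
\ep<\ep_0\quad\text{and}\quad\frac{\cos\gamma}{\cos\theta}\ge(\sigma^2+\eta)\ep^2 .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega$ be a ball, let $k=0$, and assume \eqref{ass}.
\begin{itemize}
\item[(i)] There is $C=C(N,\alpha)$ such that a standing wave exists if $\cos\gamma\ge C\cos\theta\cos^2\frac{\gamma-\theta}{2}$.
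\item[(ii)] Let $\eta>0$ and $\gamma\ge0$, and let $\theta+\frac\pi2$ be small in terms of $N,\alpha,\eta$. Then a standing wave exists if $\frac\pi2-\gamma\ge(\sigma^2+\eta)(\theta+\frac\pi2)^3$, and none exists if $\frac\pi2-\gamma\le(\sigma^2-\eta)(\theta+\frac\pi2)^3$.
\end{itemize}
\end{corollary}

\begin{remark}
For fixed $\alpha$ and $\theta$, condition \eqref{cond} holds for all $\gamma$ close enough to $\pm\pi/2$. Hence neither the smallness of $\alpha$ in \cite{CDW} nor the restriction on $\gamma$ in \cite{CDP} can be dropped. Theorems \ref{thm1} and \ref{thm2} require no boundedness or regularity of $\Omega$, no symmetry of $u$ and no upper bound on $\alpha$. In particular they apply to $\Omega=\R^N$.
\end{remark}

\begin{remark}
Since $\sin^2\phi=4\sin^2\frac\phi2\cos^2\frac\phi2$, Theorem \ref{thm1} and Corollary \ref{cor}(i) agree up to a constant factor when $|\gamma-\theta|$ is bounded away from zero. We do not determine the threshold as $\gamma-\theta\to0$, and we prove the sharp existence statement only in balls. Part (i) of Theorem \ref{thm3} is a local bifurcation result of the type found in \cite{CF1}. We include it because we need it uniformly in the angles.
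\end{remark}

We briefly describe the proofs. If $\cos\gamma/\cos\theta$ is small, the balance law forces $|u|$ to stay close to either $0$ or a positive constant on most of $\Omega$. As $u\in H^1_0$, there must be an interface between the two states. Its energy is negligible in the unweighted identities, but it becomes visible against a slowly growing exponential weight in the style of Agmon \cite{Ag}. We estimate it by the Modica--Mortola device \cite{Mo}. To reach the constant $\sigma^2$ we use a multiplier built from the one-dimensional transition profile.

For existence we regard \eqref{sw} as an eigenvalue problem with a complex multiplier, and follow its solutions from small to large amplitude. The a priori bounds use the Cole--Hopf transform of the phase, a classical tool of phase dynamics \cite{Ku}. The radial solutions that we obtain correspond to the target patterns observed numerically by Egu\'iluz, Hern\'andez-Garc\'ia and Piro \cite{EHP}, in which a Dirichlet wall emits waves like the standing hole of Nozaki and Bekki \cite{NB}.

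\medskip
Section \ref{sec2} contains the eigenvalue formulation and the weighted tools. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}. Section \ref{sec4} deals with small standing waves, and Section \ref{sec5} completes the proofs of Theorem \ref{thm3} and Corollary \ref{cor}.

We use the following notation.
\begin{itemize}
\item Functions in $X(\Omega)$ are extended by zero to $\R^N$. We write $\phi:=\gamma-\theta$ and
\[
M(u):=\int|u|^2,\qquad K(u):=\int|\nabla u|^2,\qquad P(u):=\int|u|^{\alpha+2}.
\]
\item $B_L$ is the ball of radius $L$ centered at $0$, and $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$.
\item $U$ is the solution of $U'=G(U)$, $U(0)=0$. Thus $-U''=U-U^{\alpha+1}$ on $(0,\infty)$, $U(\infty)=1$ and $\int_0^\infty U'^2=\sigma$.
\end{itemize}

\section{The eigenvalue formulation and weighted identities}\label{sec2}

\subsection{The eigenvalue problem}

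Consider
\begin{equation}\label{eig}
-\Delta u=e^{i\phi}|u|^\alpha u+\mu u,\qquad u\in X(\Omega)\setminus\{0\},\quad\mu\in\C,
\end{equation}
and define
\[
\Sigma(\Omega,\phi):=\big\{K(u)/P(u):\ (\mu,u)\text{ solves \eqref{eig}}\big\}\subset(0,\infty).
\]
This set does not change when $\Omega$ is translated or dilated. By complex conjugation, $\Sigma(\Omega,-\phi)=\Sigma(\Omega,\phi)$.

\begin{lemma}\label{lemred}
\begin{itemize}
\item[(i)] If $k=0$, a standing wave exists if and only if $\cos\gamma/\cos\theta\in\Sigma(\Omega,\phi)$.
\item[(ii)] If $k\le0$ and a standing wave exists, then $\Sigma(\Omega,\phi)$ contains some $R\le\cos\gamma/\cos\theta$.
\item[(iii)] If $R\in\Sigma(\Omega,\phi)$, then on some dilate of $\Omega$ there is a nontrivial solution of
\begin{equation}\label{norm}
-\Delta u=Ru+e^{i\phi}(|u|^\alpha-1)u .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Equation \eqref{sw} is \eqref{eig} with $e^{i\theta}\mu=k-i\omega$. Testing \eqref{eig} with $\bar u$ gives $\mu M=K-e^{i\phi}P$. Hence
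\[
\operatorname{Re}(e^{i\theta}\mu)\,M=K\cos\theta-P\cos\gamma,
\]
which yields (i) and (ii). If $R=K/P$ and $m=P/M$, then $\mu=m(R-e^{i\phi})$. Therefore $m^{-1/\alpha}u(m^{-1/2}x)$ solves \eqref{norm}.
\end{proof}

\subsection{Weighted identities}

For $u\in X(\Omega)$ put $\rho=|u|$ and $a=\nabla\rho$. Let $b=\operatorname{Im}(\bar u\nabla u)/\rho$ where $\rho>0$, and $b=0$ elsewhere. Almost everywhere,
\[
\bar u\nabla u=\rho(a+ib),\qquad|\nabla u|^2=|a|^2+|b|^2 .
\]

\begin{lemma}\label{lemid}
Let $q\in\R$ and $\zeta\in\C$, and let $u\in X(\Omega)$ solve $-\Delta u=qu+\zeta(|u|^\alpha-1)u$. Let $w$ be a bounded Lipschitz real function on $\R^N$, and let $h\in C^1([0,\infty),\R)$ be constant near infinity. Then, with $h=h(\rho)$ and $h'=h'(\rho)$,
\begin{equation}\label{id}
\int w\big(h|\nabla u|^2+\rho h'\,a\cdot(a+ib)\big)+\int h\rho\,\nabla w\cdot(a+ib)
=\int wh\rho^2\big(q+\zeta(\rho^\alpha-1)\big).
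\end{equation}
\end{lemma}

\begin{proof}
The map $z\mapsto h(|z|)z$ is $C^1$, globally Lipschitz and zero at the origin. So $wh(\rho)\bar u\in X(\Omega)$, and we use it as a test function.
\end{proof}

The next lemma supplies the weights. It is a weighted isoperimetric inequality.

\begin{lemma}\label{lemw}
Let $0\le f\in W^{1,1}(\R^N)$ with $|\{f>0\}|<\infty$, and let $\kappa,\eta>0$. There is a bounded Lipschitz function $w>0$ such that
\begin{equation}\label{iso}
|\nabla w|\le\kappa w,\qquad\kappa\int wf\le(1+\eta)\int w|\nabla f| .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\min\{e^{\kappa(x_1-T)},1\}$ and $H_T=\{x_1>T\}$. Integration by parts gives
\[
\kappa\int_{\R^N\setminus H_T}wf=-\int w\,\partial_1f\le\int w|\nabla f| .
\]
On $H_T$ we have $w=1$. By reflection, the Sobolev inequality in $W^{1,1}$ and H\"older's inequality,
\[
\int_{H_T}f\le C_N\,|\{f>0\}\cap H_T|^{1/N}\int_{H_T}|\nabla f| .
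\]
The measure on the right tends to zero as $T\to\infty$. So \eqref{iso} holds for large $T$.
\end{proof}

We will take $f=\Phi(\rho)$, where $\Phi\ge0$ is Lipschitz and vanishes near $0$. Such an $f$ belongs to $H^1(\R^N)$ and $|\{f>0\}|<\infty$, so Lemma \ref{lemw} applies.

\section{Nonexistence of standing waves}\label{sec3}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proposition}\label{prop1}
There is an absolute constant $c_0>0$ such that $R>c_0\min\{\alpha,1\}\sin^2\phi$ for every open set $\Omega$, every $\phi\in\R$ and every $R\in\Sigma(\Omega,\phi)$.
\end{proposition}

\begin{proof}
We may assume $\sin\phi\ne0$. Let $u\not\equiv0$ solve \eqref{norm}. In this proof $C$ denotes absolute constants. Put $\delta=1-2^{-\alpha}$, so that $\frac12\min\{\alpha,1\}\le\delta<1$.

Fix nondecreasing $C^1$ functions $h$ and $\Phi$ on $[0,\infty)$ with
\[
h=-1\text{ on }[0,\tfrac12],\quad h(1)=0,\quad h=1\text{ on }[2,\infty);\qquad
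\Phi=0\text{ on }[0,\tfrac14],\quad\Phi=1\text{ on }[\tfrac12,\infty).
\]
The function $V(s)=h(s)s^2(s^\alpha-1)$ is nonnegative, and $V(s)\ge\delta s^2$ for $s\le\frac12$ and for $s\ge2$. Therefore
\begin{equation}\label{pw}
s^2\le4\Phi(s)+\delta^{-1}V(s),\qquad\Phi'(s)^2\le C\delta^{-1}V(s)\qquad(s\ge0).
\end{equation}
Let $0<\kappa\le\sqrt\delta$, and let $w$ be given by Lemma \ref{lemw} for $f=\Phi(\rho)$ and $\eta=1$. Multiplying $w$ by a constant, we arrange that $\int w\rho^2=1$. Set
\[
Y^2:=\int w|\nabla u|^2,\qquad S:=R+\frac{\kappa^2}{\sin^2\phi}.
\]

\emph{Step 1: the gradient.} Apply \eqref{id} with $q=R$, $\zeta=e^{i\phi}$ and the constant function $1$ in place of $h$. Multiply by $e^{-i\phi}$ and take imaginary parts. The term containing $\rho^\alpha-1$ drops out, and we obtain
\[
|\sin\phi|\,|Y^2-R|\le\kappa\int w\rho|\nabla u|\le\kappa Y .
\]
By Young's inequality, $Y^2\le2S$.

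\emph{Step 2: the potential.} Apply \eqref{id} with the function $h$ fixed above. Multiply by $e^{-i\phi}$ and take real parts. Since $\kappa^2\le S$,
\[
\int wV(\rho)\le C(Y^2+\kappa Y+R)\le CS .
\]

\emph{Step 3: the interface.} By \eqref{iso}, \eqref{pw} and the first two steps,
\[
\kappa\int w\Phi(\rho)\le2\int w\Phi'(\rho)|a|\le CY\Big(\delta^{-1}\int wV(\rho)\Big)^{1/2}\le C\delta^{-1/2}S .
\]
Now integrate the first inequality of \eqref{pw} against $w$ and use $\kappa\le\sqrt\delta$. This gives
\[
1\le CS\big(\kappa^{-1}\delta^{-1/2}+\delta^{-1}\big)\le C_1\kappa^{-1}\delta^{-1/2}S
\]
with an absolute constant $C_1\ge1$. Choose $\kappa=\sqrt\delta\sin^2\phi/(2C_1)$. The last inequality becomes
\[
\frac{\delta\sin^2\phi}{2C_1}\le C_1R+\frac{\delta\sin^2\phi}{4C_1}.
\]
Thus $R\ge\delta\sin^2\phi/(4C_1^2)$, and we may take $c_0=1/(9C_1^2)$.
\end{proof}

Theorem \ref{thm1} follows from Proposition \ref{prop1} and Lemma \ref{lemred}(ii).

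\subsection{Proof of Theorem \ref{thm2}}

We first construct a multiplier which loses almost nothing on the profile $U$.

\begin{lemma}\label{lemmult}
For every small $\eta>0$ there are a function $h$ as in Lemma \ref{lemid} and a nondecreasing Lipschitz function $\Phi$ vanishing near $0$, with the following properties. Put $g(s)=sh(s)$ and $V(s)=h(s)s^2(s^\alpha-1)$.
\begin{itemize}
\item[(i)] $1+g'\ge\eta$, $1+h\ge\eta$ and $h(1)=0$.
\item[(ii)] $V\ge0$, and $V(s)/s^2$ has a positive lower bound outside each neighborhood of $s=1$.
\item[(iii)] $\Phi'\le2\sqrt{(1+g')V}$ almost everywhere, and $\Phi(1)\to\sigma$ as $\eta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le s<1$ let $\ell(s)=\int_0^sdy/G(y)$ be the inverse function of $U$, and put $g_0=-\ell G\in C^2([0,1))$. Since $GG'=s(s^\alpha-1)$, we have
\begin{equation}\label{g0}
1+g_0'=-\ell G'\ge0,\qquad g_0(s)\,s(s^\alpha-1)=-\ell G^2G' .
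\end{equation}
Moreover $g_0(0)=0$, $g_0'(0)=-1$ and $g_0<0$ on $(0,1)$. As $s\to1$ we have $G(s)\sim\sqrt\alpha(1-s)$, $G'(s)\to-\sqrt\alpha$, and $\ell(s)\to\infty$ logarithmically. In particular $g_0'(s)\to+\infty$.

For small $\eta$ we can therefore choose $g\in C^2([0,\infty))$ such that
\[
g=(1-\eta)g_0\ \text{ on }[0,1-\eta],\qquad g'>0\ \text{ on }[1-\eta,\infty),\qquad g(1)=0,\qquad g(s)=s\ \text{ for }s\ge2 .
\]
Let $h(s)=g(s)/s$. Then $1+g'\ge\eta$. As $h(s)$ is the mean of $g'$ over $[0,s]$, also $1+h\ge\eta$. Furthermore $h<0$ on $[0,1)$, $h>0$ on $(1,\infty)$ and $h=1$ on $[2,\infty)$. This proves (i) and (ii).

On $[0,1-\eta]$, \eqref{g0} gives $2\sqrt{(1+g')V}\ge-(1-\eta)\,\ell\,(G^2)'$. Define $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'=-(1-\eta)\,\ell\,(G^2)'\ \text{ on }(\eta,1-\eta),\qquad\Phi'=0\ \text{ elsewhere}.
\]
As $\eta\to0$, we get $\Phi(1)\to-\int_0^1\ell\,(G^2)'=\int_0^1G=\sigma$.
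\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By conjugation we may assume $\phi=\pi-\ep$, with $\ep>0$ small. Put $\tau=\tan\ep$, so that $e^{i\phi}=-(1-i\tau)\cos\ep$. Let $R\in\Sigma(\Omega,\phi)$. After one more dilation, \eqref{norm} becomes
\[
-\Delta u=qu-(1-i\tau)(|u|^\alpha-1)u,\qquad q=R/\cos\ep .
\]
Fix $0<Q<\sigma^2$. By Lemma \ref{lemred}(ii), it suffices to show that $q\le Q\tau^2$ is impossible when $\tau$ is small in terms of $\alpha$ and $Q$. Suppose that $q\le Q\tau^2$.

Apply Lemma \ref{lemmult} with a parameter $\eta$ so small that
\begin{equation}\label{choice}
2\sigma\,\frac{1-\eta}{1+\eta}\,\Phi(1)>Q+\sigma^2 .
\end{equation}
In the rest of the proof, $c$ and $C$ are positive constants depending only on $\alpha$ and $Q$. Let $w$ be given by Lemma \ref{lemw} for $f=\Phi(\rho)$, this $\eta$, and $\kappa=2\sigma\tau^2$.

First use \eqref{id} with the constant function $1$ in place of $h$. Eliminating $\int w\rho^2(\rho^\alpha-1)$ between the real and imaginary parts, we find
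\[
\int w(|a|^2+|b|^2)=q\int w\rho^2-\int\rho\,\nabla w\cdot a-\frac1\tau\int\rho\,\nabla w\cdot b .
\]
Now add the real part of \eqref{id} for the function $h$ of Lemma \ref{lemmult}:
\begin{multline}\label{sum}
\int w\Big((1+g')|a|^2+(1+h)|b|^2+V(\rho)\Big)\\
=q\int w(1+h)\rho^2-\int(1+h)\rho\,\nabla w\cdot a-\frac1\tau\int\rho\,\nabla w\cdot b .
\end{multline}
Since $|\nabla w|\le2\sigma\tau^2w$, Young's inequality and Lemma \ref{lemmult}(i) give
\begin{align*}
\tau^{-1}\rho\,|\nabla w\cdot b|&\le w\Big((1+h)|b|^2+\frac{\sigma^2\tau^2\rho^2}{1+h}\Big),\\
(1+h)\rho\,|\nabla w\cdot a|&\le w\big(\eta(1+g')|a|^2+C\tau^4\rho^2\big).
\end{align*}
By Lemma \ref{lemmult}(iii) and \eqref{iso},
\[
\int w\big((1+g')|a|^2+V(\rho)\big)\ge\int w|\nabla\Phi(\rho)|\ge\frac{2\sigma\tau^2}{1+\eta}\int w\Phi(\rho).
\]
We insert the first two bounds in \eqref{sum} and then use $1-\eta$ times the third. The result is
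\begin{equation}\label{final}
\int w\big(\eta V(\rho)+\tau^2\Psi(\rho)\big)\le C\tau^4\int w\rho^2,
\end{equation}
where
\[
\Psi(s):=2\sigma\,\frac{1-\eta}{1+\eta}\,\Phi(s)-s^2\Big(Q(1+h(s))+\frac{\sigma^2}{1+h(s)}\Big).
\]
By \eqref{choice} we have $\Psi(1)>0$, so $\Psi(s)\ge cs^2$ in a neighborhood of $1$. Outside that neighborhood, $\Psi(s)\ge-Cs^2$ and $V(s)\ge cs^2$. Hence, for small $\tau$,
\[
\eta V(s)+\tau^2\Psi(s)\ge c\tau^2s^2\qquad\text{for all }s\ge0 .
\]
Since $\int w\rho^2>0$, \eqref{final} yields $c\le C\tau^2$. This is false for small $\tau$.
\end{proof}

\section{Small standing waves on bounded domains}\label{sec4}

The following proposition, together with Lemma \ref{lemred}(i), proves Theorem \ref{thm3}(i). Its proof is the usual Lyapunov--Schmidt construction at a simple eigenvalue.

\begin{proposition}\label{propsmall}
For every bounded domain $\Omega$ there is $R_0=R_0(\Omega,\alpha)>0$ such that $[R_0,\infty)\subset\Sigma(\Omega,\phi)$ for all $\phi\in\R$.
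\end{proposition}

\begin{proof}
Write $\lambda_1=\lambda_1(\Omega)$, and let $e_1>0$ be the first eigenfunction with $\int e_1^2=1$. Let $E=\{z\in L^\infty(\Omega,\C):\int ze_1=0\}$, and let $T$ be the inverse of $-\Delta-\lambda_1$ on the orthogonal complement of $e_1$ in $L^2$. The operator $(-\Delta)^{-1}$ is bounded on $L^\infty$, and $(-\Delta)^{-j}$ maps $L^2$ into $L^\infty$ for large $j$. So $e_1\in L^\infty$. Iterating $Tf=(-\Delta)^{-1}(f+\lambda_1Tf)$, we see that $T$ is bounded from $E$ to $E\cap H_0^1$.

Put $n(y)=|y|^\alpha y$. For $t\ge0$ consider the equation
\[
z=te^{i\phi}\,T\Big[n(e_1+z)-\Big(\int n(e_1+z)e_1\Big)(e_1+z)\Big],\qquad z\in E.
\]
The bracket belongs to $E$, and $n$ is locally Lipschitz. Hence there is $t_0>0$, independent of $\phi$, such that for $t\le t_0$ the right side is a contraction of the closed unit ball of $E$. Its fixed point $z_t$ depends continuously on $t$ in $E\cap H_0^1$, and it is bounded there uniformly in $t$ and $\phi$.

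Let $y_t=e_1+z_t$. For $t>0$, the function $u_t=t^{1/\alpha}y_t$ solves \eqref{eig} with $\mu=\lambda_1-te^{i\phi}\int n(y_t)e_1$. The quotient
\[
\frac{K(u_t)}{P(u_t)}=\frac{K(y_t)}{t\,P(y_t)}
\]
is continuous on $(0,t_0]$ and tends to $\infty$ as $t\to0$. Since $M(y_t)\ge1$, its value at $t_0$ is at most a constant $R_0$ independent of $\phi$.
\end{proof}

\section{Radial standing waves and the sharp threshold}\label{sec5}

\subsection{The amplitude and the phase}

In this section $0<\ep\le\pi/4$ and $\tau=\tan\ep$. Let $R_0$ be the constant of Proposition \ref{propsmall} for a ball, and let $L_0=\lambda_1(B_1)^{1/2}\ge\pi/2$. Fix $L_1>L_0$ and $\nu>0$ such that
\begin{equation}\label{L1}
\frac{L_0^2}{L_1^2-L_0^2}\ge2R_0,\qquad\lambda_1(B_{L_1})=\frac{L_0^2}{L_1^2}\le1-2\nu .
\end{equation}
From now on $c$ and $C$ are positive constants depending only on $N$ and $\alpha$. We work in $B_L$ with $L\ge L_1$, and write $r=|x|$ and $d=L-r$. The sup norm is denoted by $\|\cdot\|$.

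We look for real radial functions $\rho>0$ and $v$, with $v$ Lipschitz and $v(0)=0$, such that
\begin{gather}
-\Delta\rho+v^2\rho=\rho-\rho^{\alpha+1}\ \text{ in }B_L,\qquad\rho=0\ \text{ on }\partial B_L,\label{amp}\\
(r^{N-1}\rho^2v)'=\tau r^{N-1}(\rho^\alpha-m)\rho^2,\qquad m:=P(\rho)/M(\rho).\label{phase}
\end{gather}
For such a pair, $u=\rho\exp(i\int_0^rv)$ satisfies
\[
-\Delta u=(1+i\tau m)u-(1+i\tau)|u|^\alpha u .
\]
Therefore $(\cos\ep)^{-1/\alpha}\bar u$ solves \eqref{eig} with $\phi=\pi-\ep$. Testing \eqref{amp} with $\rho$ gives $K(u)=M(u)-P(u)$. Consequently
\begin{equation}\label{ratio}
q:=1-m=\frac{K(u)}{M(u)}\in(0,1),\qquad R:=\frac{q\cos\ep}{1-q}\in\Sigma(B_1,\pi-\ep).
\end{equation}

\begin{lemma}\label{lemamp}
Let $L\ge L_1$ and $v\in C([0,L],\R)$ with $\|v\|^2\le\nu$. Then \eqref{amp} has a unique positive solution $\rho$. It is radial, and
\begin{equation}\label{ampest}
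c\min\{d,1\}\le\rho\le1,\qquad1-\rho+|\rho'|\le C(\|v\|^2+e^{-cd}).
\end{equation}
Moreover, let $\eta>0$. If $L$ is large and $\|v\|$ is small, in terms of $N,\alpha,\eta$ only, then
\begin{equation}\label{layer}
\rho'^2\le C\|v\|^4+f(d),\qquad\text{where}\quad0\le f(s)\le Ce^{-cs},\quad\int_0^Lf\le\sigma+\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be the first eigenfunction of any ball of radius $L_1$ contained in $B_L$, with $\max e=1$, extended by zero. By \eqref{L1}, $\nu^{1/\alpha}e$ is a subsolution of \eqref{amp}, and $1$ is a supersolution. So a solution exists between them. The bounded positive solution is unique, because $1-v^2-\rho^\alpha$ is strictly decreasing in $\rho$ \cite{BO}; by the maximum principle every positive solution is at most $1$. Hence $\rho$ is radial and lies above all these subsolutions. This gives the first part of \eqref{ampest}.

In $B_{L-1}$ we have $\rho\ge c$. So $z=1-\rho$ satisfies there
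\[
-\Delta z+c_1z\le\|v\|^2,\qquad z\le1,
\]
for some $c_1=c_1(N,\alpha)>0$. Put $\beta=(c_1/N)^{1/2}$. Since $\Delta\cosh(\beta r)\le c_1\cosh(\beta r)$, the maximum principle gives
\[
z\le\frac{\|v\|^2}{c_1}+\frac{\cosh(\beta r)}{\cosh(\beta(L-1))}\qquad\text{in }B_{L-1}.
\]
Thus $z+|\Delta z|\le C(\|v\|^2+e^{-cd})$ in $B_L$. The bound on $\rho'$ follows from the interior and boundary gradient estimates.

Finally, suppose that $L_n\to\infty$ and $\|v_n\|\to0$. Along subsequences, $s\mapsto\rho_n(L_n-s)$ converges in $C^1_{\rm loc}([0,\infty))$ to a nonnegative solution of $-y''=y-y^{\alpha+1}$ with $y(0)=0$. By \eqref{ampest}, $(y,y')\to(1,0)$ at infinity. The first integral gives $y'(0)=G(0)$, so $y=U$. Hence, for each fixed $D$,
\[
\int_{L_n-D}^{L_n}\rho_n'^2\,dr\to\int_0^DU'^2\le\sigma .
\]
To obtain \eqref{layer}, take $f(s)=\rho'(L-s)^2$ for $s\le D$ and $f(s)=Ce^{-cs}$ for $s>D$, with $D$ large in terms of $\eta$.
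\end{proof}

For $v$ and $\rho$ as in Lemma \ref{lemamp}, define
\[
(\T_Lv)(r):=\frac{\tau}{r^{N-1}\rho^2}\int_0^rs^{N-1}(\rho^\alpha-m)\rho^2\,ds
=-\frac{\tau}{r^{N-1}\rho^2}\int_r^Ls^{N-1}(\rho^\alpha-m)\rho^2\,ds .
\]
The two expressions agree by the definition of $m$. Fixed points of $\T_L$ solve \eqref{amp}--\eqref{phase}.

\begin{lemma}\label{lemT}
We have
\begin{equation}\label{Tbd}
|\T_Lv|\le C\tau r\quad\text{where }d\ge1,\qquad|\T_Lv|\le C\tau d\quad\text{where }d\le1 .
\end{equation}
After rescaling $[0,L]$ to $[0,1]$, the map $(L,v)\mapsto\T_Lv\in C([0,1])$ is continuous and compact on $[L_1,L_2]\times\{\|v\|^2\le\nu\}$, for every $L_2>L_1$.
\end{lemma}

\begin{proof}
Note that $|\rho^\alpha-m|\le1$. Where $d\ge1$ we use the first formula and $\rho\ge c$. Where $d\le1$ we use the second formula, together with $cd\le\rho\le Cd$ and $r\ge L/3$. This proves \eqref{Tbd}. Next,
\[
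(\T_Lv)'=\tau(\rho^\alpha-m)-\Big(\frac{N-1}r+\frac{2\rho'}\rho\Big)\T_Lv ,
\]
so the functions $\T_Lv$ are uniformly Lipschitz for $L\le L_2$. This gives compactness. By uniqueness and elliptic estimates, the rescaled $\rho$ depends continuously on $(L,v)$ in $C^1$. Hence $\T_Lv$ depends continuously on $(L,v)$ at each interior point, and therefore uniformly.
\end{proof}

\subsection{A priori estimates}

We consider fixed points satisfying
\begin{equation}\label{fp}
L\ge L_1,\qquad v=\T_Lv,\qquad\|v\|\le A\tau,
\end{equation}
where $A\ge1$ will be chosen later. We always take $\tau$ small in terms of $A$, so that in particular $A^2\tau^2\le\nu$. The constants $c$ and $C$ remain independent of $A$, and we write $O_A(\cdot)$ when a constant may depend on $A$. No constant depends on $L$ or $\tau$.

\begin{lemma}\label{lemq}
For every $\eta>0$ there is $C_\eta$, independent of $A$, such that \eqref{fp} implies
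\[
q\le(\sigma^2+\eta)\tau^2+\frac{C_\eta}L
\]
when $\tau$ is small in terms of $A$ and $\eta$.
\end{lemma}

\begin{proof}
Let $\eta'\in(0,1)$. Since $q<1$, it suffices to treat $L$ large in terms of $\eta'$. We may then use \eqref{layer} with $\eta'$ in place of $\eta$.

Let $\chi>0$ solve $\chi'=\tau v\chi$, normalized so that $p:=r^{N-1}\chi^2$ satisfies $\int_0^Lp\,dr=1$. By \eqref{amp} and \eqref{phase},
\[
\operatorname{div}(\rho^2\nabla\chi)=\tau^2\chi\rho^2(\rho^\alpha-m+v^2)=\tau^2\chi\,(q\rho^2+\rho\Delta\rho).
\]
Multiply by $\chi$ and integrate by parts. With integrals taken over $[0,L]$, we get
\begin{equation}\label{CH}
q\int\rho^2p=\int\rho'^2p+2\tau\int\rho\rho'vp-\int\rho^2v^2p .
\end{equation}
Put $\xi=(\int v^2p)^{1/2}\le A\tau$. Integrating $(rp)'=Np+2\tau rvp$ gives
\begin{equation}\label{trace}
p(L)\le\frac NL+2\tau\xi .
\end{equation}
Also $p(r)\le p(L)e^{2A\tau^2d}$, because $|\chi'|\le A\tau^2\chi$. Combining this with \eqref{ampest} and \eqref{layer}, we obtain
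\begin{gather*}
\int\rho'^2p\le\big(\sigma+\eta'+O_A(\tau^2)\big)p(L)+O_A(\tau^4),\\
\int(1-\rho^2+|\rho'|)\,p\le Cp(L)+O_A(\tau^2).
\end{gather*}
By the second bound, the last two terms of \eqref{CH} sum to at most $-\xi^2+O_A(\tau^2)p(L)+O_A(\tau^4)$. Hence, for small $\tau$,
\begin{align*}
q\int\rho^2p&\le(\sigma+2\eta')\Big(\frac NL+2\tau\xi\Big)-\xi^2+O_A(\tau^4)\\
&\le(\sigma+2\eta')^2\tau^2+\frac CL+O_A(\tau^4).
\end{align*}
The second bound and \eqref{trace} also give $\int\rho^2p\ge1-C/L-O_A(\tau^2)$. This is at least $1-\eta'$ for large $L$ and small $\tau$. Choosing $\eta'$ small in terms of $\eta$ proves the lemma.
\end{proof}

\begin{lemma}\label{lemv}
There is $C_*=C_*(N,\alpha)$ such that, for every $A\ge1$ and all $\tau$ small in terms of $A$, \eqref{fp} implies $\|v\|\le C_*\tau$.
\end{lemma}

\begin{proof}
Define
\[
Z:=\frac{\rho^2v}{\tau}-\rho\rho',\qquad H:=(q-v^2)\rho^2-\rho'^2 .
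\]
From \eqref{amp} and \eqref{phase},
\begin{equation}\label{Z}
(r^{N-1}Z)'=r^{N-1}H,\qquad Z(0)=Z(L)=0 .
\end{equation}
By Lemma \ref{lemq} with $\eta=1$ and by \eqref{ampest}, for small $\tau$ we have
\begin{equation}\label{H}
q\le C\Big(\tau^2+\frac1L\Big),\qquad|H|\le q+2A^2\tau^2+Ce^{-cd}.
\end{equation}

\emph{Step 1: $Z\le C$.} Since $H\le q$, \eqref{Z} gives $Z\le qL$. This is at most $C$ if $L\le\tau^{-2}$. If $L>\tau^{-2}$, then $q\le C\tau^2$. At a positive maximum of $Z$ we have $H=(N-1)Z/r\ge0$, and so $v^2\le q$. At such a point $Z\le\sqrt q/\tau+C\le C$.

\emph{Step 2: $Z\ge-C$.} If $L\le(A\tau)^{-2}$, then \eqref{Z} and \eqref{H} give $|Z|\le\int_0^L|H|\le C$.

Suppose now that $L>(A\tau)^{-2}$. Then $q=O_A(\tau^2)$, and $L\ge2/\tau$ for small $\tau$. Proposition \ref{prop1} and \eqref{ratio} show that $q\ge c\tau^2$. Where $d\ge1/\tau$ we have $\rho\ge c$ and $\rho'=O_A(\tau^2)$. At a zero of $Z$ in this region, $v=\tau\rho'/\rho$, and therefore
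\[
H=q\rho^2-(1+\tau^2)\rho'^2\ge c\tau^2-O_A(\tau^4)>0 .
\]
In particular $H(0)>0$. By \eqref{Z}, the function $r^{N-1}Z$ is positive for small $r>0$, and it cannot return to zero while $d\ge1/\tau$. Where $d\le1/\tau$ we have $r\ge L/2$. Integrating \eqref{Z} from $L$ then gives
\[
|Z(r)|\le2^{N-1}\int_r^L|H|\le O_A(\tau)+C\le C+1 .
\]

\emph{Step 3: conclusion.} Where $d\ge1$, the first two steps give $|v|\le\tau\rho^{-2}(|Z|+|\rho'|)\le C\tau$. Where $d\le1$, the same bound follows from \eqref{Tbd}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}

We use the Leray--Schauder continuation theorem \cite{LS} in the following form. Let $\mathcal O$ be a bounded open subset of a Banach space $\mathcal E$, and let $\T:[L_1,L_2]\times\overline{\mathcal O}\to\mathcal E$ be continuous and compact. Suppose that no $\T_L$ has a fixed point on $\partial\mathcal O$, and that $\deg(I-\T_{L_1},\mathcal O,0)\ne0$. Then the set $\{(L,v):v=\T_Lv\}$ has a connected subset which meets both $L=L_1$ and $L=L_2$.

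\begin{proof}[Proof of Theorem \ref{thm3}]
Part (i) was proved in Section \ref{sec4}, so we turn to (ii). By \eqref{Tbd} there is $C_0=C_0(N,\alpha)$ such that $\|\T_{L_1}v\|\le C_0\tau$ whenever $\|v\|^2\le\nu$. Fix $A>\max\{1,C_0,C_*\}$. Given $\eta>0$, let $\ep$ be so small that Lemma \ref{lemv} applies, and that Lemma \ref{lemq} applies with $\eta/2$. Put
\[
\mathcal O=\{v\in C([0,1],\R):\|v\|<A\tau\}.
\]

By Lemma \ref{lemv}, no $\T_L$ with $L\ge L_1$ has a fixed point on $\partial\mathcal O$. The map $\T_{L_1}$ sends the closed ball $\overline{\mathcal O}$ into $\mathcal O$, so the degree equals $1$. By Lemma \ref{lemT}, for every $L_2>L_1$ there is a connected set of solutions of \eqref{amp}--\eqref{phase} joining $L=L_1$ to $L=L_2$. The number $R$ in \eqref{ratio} is continuous on this set.

At $L=L_1$, Poincar\'e's inequality gives $q\ge L_0^2/L_1^2$. Hence $R\ge2R_0\cos\ep\ge R_0$ by \eqref{L1}. At $L=L_2$, Lemma \ref{lemq} gives
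\[
q\le\Big(\sigma^2+\frac\eta2\Big)\tau^2+\frac{C_{\eta/2}}{L_2}.
\]
If $\ep$ is small and $L_2$ is then taken large, it follows that $R\le(\sigma^2+\eta)\ep^2$ there. Thus $\Sigma(B_1,\pi-\ep)$ contains $[(\sigma^2+\eta)\ep^2,R_0]$. By Proposition \ref{propsmall} it also contains $[R_0,\infty)$. Lemma \ref{lemred}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We have $\cos^2\frac{\gamma-\theta}2=\sin^2\frac\ep2\ge\ep^2/\pi^2$. Let $\ep_0$ be given by Theorem \ref{thm3}(ii) with $\eta=1$, and take $C=\pi^2\max\{\sigma^2+1,R_0/\ep_0^2\}$. Then Theorem \ref{thm3}(ii) applies if $\ep<\ep_0$, and Theorem \ref{thm3}(i) applies otherwise.

(ii) Put $\theta'=\theta+\frac\pi2$ and $\gamma'=\frac\pi2-\gamma\in(0,\frac\pi2]$. Then $\ep=\theta'+\gamma'$ and $\cos\gamma/\cos\theta=\sin\gamma'/\sin\theta'$. If $\gamma'\le\theta'^2$, then
\[
\frac{\cos\gamma}{\ep^2\cos\theta}=(1+o(1))\frac{\gamma'}{\theta'^3}\qquad\text{as }\theta'\to0,
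\]
and both claims follow from Theorems \ref{thm2} and \ref{thm3}(ii). If $\gamma'>\theta'^2$, then
\[
\frac{\cos\gamma}{\ep^2\cos\theta}\ge\frac{\gamma'}{\pi\theta'(\theta'^2+\gamma'^2)} .
\]
The right side tends to $\infty$ as $\theta'\to0$, uniformly for $\theta'^2<\gamma'\le\pi/2$. So a standing wave exists by part (i).
\end{proof}

\end{document}
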